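\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,algorithm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ex}{ex}

\title{Linearly Many Cutting Plane Iterations Suffice for Perfect Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chandrasekaran, V\'egh and Vempala gave a cutting plane algorithm for minimum-cost perfect matching that uses only blossom inequalities, keeps all intermediate optima half-integral, and stops after $O(n\log n)$ iterations on $n$-vertex graphs. We prove that this algorithm, with a slightly different tie-breaking perturbation, stops after at most $n/2$ iterations. The order of this bound is optimal: on some graphs, every method that adds only violated blossom inequalities needs more than $n/8$ iterations, however many inequalities it adds at a time. We also answer their question about selecting cuts with arbitrary positively-critical dual solutions: the worst-case number of iterations is then $\Theta(n^2)$.
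\end{abstract}

\section{Introduction}

The cutting plane method is one of the main tools of integer programming. It goes back to Dantzig, Fulkerson and Johnson \cite{DFJ} and to Gomory \cite{Gomory}. One solves a linear programming (LP) relaxation, adds valid inequalities that cut off its optimum, possibly discards older ones, and repeats until the optimum is integral. Every iteration calls an LP solver, so the number of iterations is the basic measure of efficiency. Good bounds on this number are known for few problems.

Minimum-cost perfect matching is one of them. Let $G=(V,E)$ be a simple graph with $n$ vertices, $m$ edges and edge costs $c$, and assume throughout that $G$ has a perfect matching. Write $\delta(S)$ for the set of edges with exactly one end in $S$. Edmonds \cite{Edmonds} proved that the vertices of the following program are the perfect matchings of $G$.
\begin{equation}\tag{P}
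\begin{aligned}
\min\ c(x)&=\sum_{e\in E}c(e)x(e)\\
x(\delta(v))&=1 &&\forall v\in V\\
x(\delta(S))&\ge 1 &&\forall S\subseteq V,\ |S|\ge3 \text{ odd}\\
x&\ge0
\end{aligned}
\end{equation}
The odd-set constraints are the \emph{blossom inequalities}, and omitting them gives the \emph{bipartite relaxation}. Padberg and Rao \cite{PR} showed how to separate blossom inequalities in polynomial time, and the resulting method performs well in experiments \cite{GH}. Chandrasekaran, V\'egh and Vempala \cite{CVV} obtained the first polynomial bound with a black-box LP solver: their Algorithm C-P-Matching terminates in $O(n\log n)$ iterations. In this paper we determine the best possible number of iterations up to a constant factor.

\subsection{Main result}

A family of sets is \emph{laminar} if any two members are disjoint or nested. A vector in $\{0,\frac12,1\}^E$ is \emph{proper-half-integral} if its support consists of vertex-disjoint edges and odd cycles. For $c:E\to\Z$, number the edges $e_1,\dots,e_m$ and define the \emph{perturbation} $\tilde c(e_i)=c(e_i)+3^{-i}$.

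\begin{theorem}\label{thm:main}
For every $c:E\to\Z$, Algorithm C-P-Matching finds the minimum $\tilde c$-cost perfect matching, which also has minimum $c$-cost. Moreover,
\begin{enumerate}[(i)]
\item each intermediate LP consists of the bipartite relaxation and the blossom inequalities of a laminar family, and each inequality is violated by the current optimum when it is added;
\item each intermediate LP has a unique optimum, which is proper-half-integral;
\item the number of iterations is at most $n/2$.
\end{enumerate}
In each iteration the cuts are selected by solving one further LP with $O(n)$ variables and $O(m)$ constraints.
\end{theorem}

Thus the structural guarantees of \cite{CVV} are kept, and $O(n\log n)$ is replaced by $n/2$. No rule for choosing violated blossom inequalities can improve on this by more than a constant factor, even with unlimited computation.

\begin{theorem}\label{thm:lower}
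For every $k\ge1$ there is a graph on $n=8k+2$ vertices, with integer costs of polynomial bit length, that has the following property. Consider any method that starts from the bipartite relaxation and imposes in each iteration an arbitrary set of blossom inequalities, each violated by some earlier optimum. Then its first $k$ optima are fractional. The same holds for the perturbed costs.
\end{theorem}

Algorithm C-P-Matching decides which cuts to keep by means of an \emph{extremal} dual optimum, one that is closest to the previous dual solution. Half-integrality only requires the dual optimum to be \emph{positively-critical} (see Section~\ref{sec:critical}). It was asked in \cite{CVV} whether this weaker property also ensures efficient convergence. It does, but the linear bound is lost.

\begin{theorem}\label{thm:arbitrary}
Suppose that Algorithm C-P-Matching may use an arbitrary positively-critical dual optimum in each iteration. Then (i) and (ii) of Theorem~\ref{thm:main} remain true, and there are at most $\binom n2$ iterations. For some instances and some choices of the duals, there are $\Omega(n^2)$ iterations.
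\end{theorem}

\subsection{Related work}

The algorithm and the notions of critical, positively-critical and extremal dual solutions are due to \cite{CVV}. Our only change to the algorithm is to perturb by $3^{-i}$ instead of $2^{-i}$, so that distinct half-integral vectors have distinct costs. Lemmas~\ref{lem:half} and~\ref{lem:extremal}, which give parts (i) and (ii) of Theorem~\ref{thm:main}, are also essentially from \cite{CVV}. We include short proofs for our perturbation. The new contributions are the convergence analysis and the lower bounds.

To our knowledge, $O(n\log n)$ was the best iteration bound until now. Chen, Cheung, Kielstra and Winn \cite{CCKW} showed that the algorithm can fail without a perturbation. They gave a version that simulates the perturbation and solves $O(mn\log n)$ LPs. Earlier, Bunch \cite{Bunch} gave a half-integral cutting plane algorithm for $b$-matching that is tied to a particular simplex method.

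Our proofs use some known ideas. Optimal dual variables can be expressed through the costs of perfect matchings in vertex-deleted subgraphs \cite{CGS,GS}; we use such costs to compare the duals of different relaxations. Lemma~\ref{lem:exchange} is the usual alternating path exchange, which is abstracted by valuated delta-matroids \cite{DW,Murota}. The quadratic upper bound ends with a linear independence argument of the kind used for skew set-pair inequalities \cite{Frankl}.

\subsection{Algorithm C-P-Matching}

Let $\V$ be the family of singletons of $V$; we identify $v$ with $\{v\}$. For a family $\F$ of odd sets of size at least three, let $P_\F$ be the bipartite relaxation together with the blossom inequalities of $\F$. Its dual is
\begin{equation}\tag{$D_\F$}
\begin{aligned}
\max\ \val(\Pi)&=\sum_{S\in\V\cup\F}\Pi(S)\\
\sum_{S\in\V\cup\F:\ e\in\delta(S)}\Pi(S)&\le c(e) &&\forall e\in E\\
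\Pi(S)&\ge0 &&\forall S\in\F.
\end{aligned}
\end{equation}
Dual solutions are taken to be zero on all other sets. Given a vector $\Gamma$, an optimal solution $\Pi$ of $D_\F$ is \emph{$\Gamma$-extremal} if, among all optimal solutions, it minimizes
\[
h(\Pi,\Gamma)=\sum_{S\in\V\cup\F}\frac{|\Pi(S)-\Gamma(S)|}{|S|}.
\]
Once the optimal value of $P_\F$ is known, this is a linear program. For laminar $\F$ it has $O(n)$ variables and $O(m)$ constraints.

The method is stated as Algorithm~\ref{alg:main}. The number of iterations is the number of times Step 2(a) is executed.

\begin{algorithm}[ht]
\caption{Algorithm C-P-Matching \cite{CVV}}\label{alg:main}
\begin{enumerate}
\item Replace $c$ by $\tilde c$. Set $\F=\emptyset$ and $\Gamma=0$.
\item \textbf{Repeat:}
\begin{enumerate}
\item Find an optimal solution $x$ of $P_\F$. If $x$ is integral, \textbf{return} $x$.
\item Find a $\Gamma$-extremal optimal solution $\Pi$ of $D_\F$. Let $\HH'=\{S\in\F:\Pi(S)>0\}$.
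\item For each odd cycle $C$ of $\supp(x)$, let $\hat C$ be the union of $V(C)$ and all members of $\HH'$ that meet it. Let $\HH''$ be the family of these sets, and let $\HH=\HH'\cup\HH''$.
\item Set $\F=\HH$ and $\Gamma=\Pi$.
\end{enumerate}
\end{enumerate}
\end{algorithm}

\subsection{Overview of the analysis}

The analysis in \cite{CVV} shows that the number of odd cycles never grows, and that it can stay equal to $k$ for only $O(n/k)$ iterations. When it drops, the cuts collected so far may be discarded, and the count starts afresh. Summing over $k$ produces the logarithm.

We measure progress in a way that survives these drops. The \emph{potential} of a vertex is the total dual value of the sets containing it. Fix a vertex $r$ and consider the matchings that miss exactly $r$ and one other vertex. Charge each of them its cost plus the potential of that other vertex. Our key lemma says that the least charge never decreases, for any $r$. This gives lower bounds on all future potentials.

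A second lemma finds two odd cycles of the current optimum on which these lower bounds are attained. If the next optimum is still fractional, the bounds increase strictly on one of the two cycles. From then on the potentials are too large for the edges of this cycle, so the cycle must always lie inside a set of positive dual value. Each such cycle merges at least three components of the union of the earlier ones, and this can happen fewer than $n/2$ times.

\section{Factor-critical sets and vertex potentials}\label{sec:critical}

Call a cost function \emph{generic} if distinct vectors in $\{0,\frac12,1\}^E$ have distinct costs.

\begin{prop}\label{prop:generic}
For $c:E\to\Z$, the perturbation $\tilde c$ is generic, and the minimum $\tilde c$-cost perfect matching has minimum $c$-cost.
\end{prop}
\begin{proof}
For distinct half-integral $z,z'$, the number $2\tilde c(z-z')$ is an integer plus $\sum_i a_i3^{-i}$, where the $a_i\in\{0,\pm1,\pm2\}$ are not all zero. Let $a_k$ be the last nonzero coefficient. Multiplying by $3^k$ gives an integer congruent to $a_k$ modulo $3$, so the number is nonzero. The second assertion holds because $\sum_i3^{-i}<1$.
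\end{proof}

Until Section~\ref{sec:lower}, we assume that $c$ is generic and that $\F$ is a laminar family of odd sets of size at least three. Sums over sets range over the singletons and the family under discussion. The \emph{children} of $S\in\F$ are its maximal proper subsets in $\V\cup\F$.

Let $\Pi$ be feasible for $D_\F$. Write $s_\Pi(e)$ for the slack in the constraint of the edge $e$, and call $e$ \emph{tight} if $s_\Pi(e)=0$. Two solutions are \emph{identical inside $S$} if they agree on all proper subsets of $S$. For $S\in\F$, they then give the same slack to every edge inside $S$.

A set $S\in\V\cup\F$ is \emph{$(\Pi,\F)$-factor-critical} if for each $u\in S$ there is a perfect matching $M_u$ of $S-u$ that consists of tight edges and has $|M_u\cap\delta(T)|\le1$ for all $T\in\F$. We call $M_u$ a \emph{critical matching}. By parity,
\begin{equation}\label{eq:parity}
|M_u\cap\delta(T)|=\begin{cases}0&\text{if }u\in T,\\ 1&\text{if }u\notin T\end{cases}
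\qquad(T\in\V\cup\F,\ T\subseteq S).
\end{equation}
For any $S\in\F$, $u\in S$ and perfect matching $N$ of $S-u$, adding the constraints of the edges of $N$ gives
\begin{equation}\label{eq:inner}
c(N)\ge\sum_{T\subsetneq S:\ u\notin T}\Pi(T),\qquad\text{with equality if $N$ is a critical matching for $\Pi$.}
\end{equation}
The solution $\Pi$ is \emph{$\F$-critical} if every $S\in\F$ is $(\Pi,\F)$-factor-critical. (The definition in \cite{CVV} has a further positivity condition that we do not need.) It is \emph{$\F$-positively-critical} if every $S\in\F$ with $\Pi(S)>0$ is $(\Pi,\F)$-factor-critical.

The \emph{blocks} of $\Pi$ are the maximal members of $\V\cup\{S\in\F:\Pi(S)>0\}$. They partition $V$. Define
\[
\pi(v)=\sum_{S\ni v}\Pi(S),\qquad Z_\Pi(u,v)=\sum_{S\ni u,v}\Pi(S)\quad(u\ne v).
\]
We call $\pi$ the \emph{potential} of $\Pi$, and write $\gamma$ for the potential of $\Gamma$. The number $Z_\Pi(u,v)$ is positive if $u$ and $v$ lie in the same block, and zero otherwise. For every edge $uv$,
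\begin{equation}\label{eq:edge}
c(uv)=s_\Pi(uv)+\pi(u)+\pi(v)-2Z_\Pi(u,v).
\end{equation}

For a matching $N$, let $X(N)$ be the set of vertices that it leaves exposed. Its \emph{excess} is
\begin{align}
\ex_\Pi(N)&:=c(N)+\sum_{v\in X(N)}\pi(v)-\val(\Pi)\notag\\
&\phantom{:}=\sum_{e\in N}s_\Pi(e)+\sum_{S\in\F}\Pi(S)\bigl(|N\cap\delta(S)|+|X(N)\cap S|-1\bigr).\label{eq:excess}
\end{align}
Every term in \eqref{eq:excess} is nonnegative, since the sets are odd.

\begin{lemma}\label{lem:glue}
Let $V$ be partitioned into $(\Pi,\F)$-factor-critical sets so that every block lies inside a part. Let $K$ be a set of tight edges between different parts, with at most one edge at each part. Choose a vertex in each part not met by $K$. Then some matching of excess zero exposes exactly the chosen vertices.
\end{lemma}
\begin{proof}
In each part take the critical matching $M_w$, where $w$ is the chosen vertex or the end of the edge of $K$. By \eqref{eq:parity}, all terms of \eqref{eq:excess} vanish for the union of $K$ and these matchings.
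\end{proof}

\begin{lemma}\label{lem:exchange}
Let $M$ and $N$ be matchings with $\ex_\Pi(M)=0$, and let $u\in X(N)\sd X(M)$. The component $P$ of $N\sd M$ at $u$ is a path to another vertex $a\in X(N)\sd X(M)$. The matchings $N'=N\sd P$ and $M'=M\sd P$ satisfy
\[
X(N')=X(N)\sd\{u,a\},\quad X(M')=X(M)\sd\{u,a\},\quad \ex_\Pi(N')+\ex_\Pi(M')=\ex_\Pi(N).
\]
In particular, $\ex_\Pi(N')\le\ex_\Pi(N)$.
\end{lemma}
\begin{proof}
The graph $N\sd M$ has maximum degree at most two, and its vertices of degree one are those of $X(N)\sd X(M)$. Counted with multiplicity, the pair $N',M'$ has the same edges and the same exposed vertices as the pair $N,M$.
\end{proof}

We call this operation \emph{exchanging $N$ and $M$ at $u$}.

For $u\ne r$, let $f(u,r)$ be the least cost of a matching $N$ with $X(N)=\{u,r\}$. Put $f(u,r)=\infty$ if there is no such matching or if $u=r$. Our measures of progress are
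\[
\Psi_r(\Pi)=\min_{u\in V}\bigl(f(u,r)+\pi(u)\bigr),\qquad
\Phi(\Pi)=\min_{u,r\in V}\bigl(f(u,r)+\pi(u)+\pi(r)\bigr).
\]
They are finite because $G$ has a perfect matching. The algorithm never computes them.

\begin{corollary}\label{cor:attain}
Let $\ex_\Pi(M)=0$ and $r\in X(M)$. Then
\begin{enumerate}[(i)]
\item the minimum in $\Psi_r(\Pi)$ is attained by some $u\in X(M)-r$;
\item every perfect matching costs at least $\Psi_r(\Pi)+\pi(r)$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Let $u$ attain the minimum, and let $N$ be a cheapest matching with $X(N)=\{u,r\}$. If $u\notin X(M)$, exchange $N$ and $M$ at $u$. Both matchings expose $r$, so $a\in X(M)-r$ and $X(N')=\{a,r\}$. Since the excess has not increased, $a$ also attains the minimum.

(ii) Exchange a perfect matching $N$ and $M$ at $r$. This gives $f(a,r)+\pi(a)+\pi(r)\le c(N)$.
\end{proof}

The next lemma turns bounds on the numbers $\Psi_r$ into bounds on potentials.

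\begin{lemma}\label{lem:floor}
For each dual solution $\Gamma$ there is a vector $\ell\in\R^V$ with $\ell\le\gamma$ such that
\begin{enumerate}[(i)]
\item $f(u,r)+\ell(u)+\ell(r)\ge\Phi(\Gamma)$ for all $u,r\in V$;
\item if a dual solution $\Pi$, for any family, has $\Psi_r(\Pi)\ge\Psi_r(\Gamma)$ for all $r\in V$, then $\pi\ge\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $\ell=\gamma$, which satisfies (i). Take the vertices one at a time, and lower each coordinate as far as (i) allows. An inequality that becomes an equality stays one. So in the end every $u$ has a partner $r$ with equality in (i). For $\Pi$ as in (ii),
\[
f(u,r)+\pi(u)\ge\Psi_r(\Pi)\ge\Psi_r(\Gamma)\ge\min_v\bigl(f(v,r)+\ell(v)\bigr)\ge\Phi(\Gamma)-\ell(r)=f(u,r)+\ell(u).\qedhere
\]
\end{proof}

\section{Analysis outline and proof of the main theorem}\label{sec:outline}

The first two lemmas show that the algorithm is well defined and maintains half-integrality. They are proved in Sections~\ref{sec:half} and~\ref{sec:extremal}.

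\begin{lemma}\label{lem:half}
Let $\Pi$ be an $\F$-positively-critical optimal solution of $D_\F$. Then $P_\F$ has a unique optimum $x$, and $x$ is proper-half-integral. Define the sets $\hat C$ and the family $\HH$ from $x$ and $\Pi$ as in Algorithm~\ref{alg:main}.
\begin{enumerate}[(i)]
\item Each odd cycle $C$ of $x$ meets at least three blocks and has exactly two edges in $\delta(T)$ for each such block $T$. The union of these blocks is $\hat C$.
\item The sets $\hat C$ are odd and pairwise disjoint, and $x(\delta(\hat C))=0$. The remaining blocks are paired up by edges of $x$-value $1$.
\item The family $\HH$ is laminar, and $\Pi$ is $\HH$-critical.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:extremal}
Let $\Gamma$ be $\F$-critical, and let $\Pi$ be a $\Gamma$-extremal optimal solution of $D_\F$. Then $\Pi$ and $\Gamma$ are identical inside every $S\in\F$ with $\Pi(S)>0$. In particular, $\Pi$ is $\F$-positively-critical.
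\end{lemma}

The following monotonicity property is the main step. Its proof, in Section~\ref{sec:monotone}, does not refer to the primal optimum. This is why it is unaffected by changes in the number of odd cycles.

\begin{lemma}\label{lem:monotone}
Under the assumptions of Lemma~\ref{lem:extremal}, $\Psi_r(\Pi)\ge\Psi_r(\Gamma)$ for every $r\in V$.
\end{lemma}

The last two lemmas relate $\Phi$ to the odd cycles. They are proved in Section~\ref{sec:convergence}.

\begin{lemma}\label{lem:pair}
Let $\Pi$ and $x$ be as in Lemma~\ref{lem:half}, with $x$ fractional. Then $x$ has two distinct odd cycles $C,C'$ such that
\begin{enumerate}[(i)]
\item $f(u,r)+\pi(u)+\pi(r)=\Phi(\Pi)$ for all $u\in\hat C$ and $r\in\hat C'$;
\item some $z\in\{0,\frac12,1\}^E$ of cost $\Phi(\Pi)$ takes the value $\frac12$ exactly on $C\cup C'$.
\end{enumerate}
Moreover, $\Phi(\Pi)$ is the same for all $\F$-positively-critical optimal solutions $\Pi$.
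\end{lemma}

We call $C,C'$ a \emph{leading pair} for $\Pi$.

\begin{lemma}\label{lem:progress}
Let $\Gamma$ be an $\F$-positively-critical optimal solution of $D_\F$, and let $\HH$ be the next family defined from it. Let $\Pi$ be an $\HH$-positively-critical optimal solution of $D_\HH$. If the optima of $P_\F$ and $P_\HH$ are both fractional, then $\Phi(\Pi)>\Phi(\Gamma)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x_t$ and $\Pi_t$ be the solutions found in iteration $t$. In the first iteration $\F=\emptyset$, so every dual optimum is positively-critical. Applying Lemmas~\ref{lem:half} and~\ref{lem:extremal} alternately shows that each $\Pi_t$ is positively-critical for the current family and critical for the next one. This proves (i) and (ii). An integral optimum of a relaxation is a minimum-cost perfect matching, so the output is correct by Proposition~\ref{prop:generic}.

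For (iii), suppose that $x_1,\dots,x_k$ are fractional, where $k\ge1$. Fix $s<k$, and let $C,C'$ be a leading pair for $\Pi_s$. Let $\ell$ be the vector given by Lemma~\ref{lem:floor} for $\Pi_{s+1}$. By Lemma~\ref{lem:monotone}, $\pi_t\ge\ell$ whenever $s<t\le k$. By Lemma~\ref{lem:progress}, all $u\in\hat C$ and $r\in\hat C'$ satisfy
\[
\ell(u)+\ell(r)\ge\Phi(\Pi_{s+1})-f(u,r)>\Phi(\Pi_s)-f(u,r)=\pi_s(u)+\pi_s(r).
\]
Hence $\ell>\pi_s$ holds on all of $\hat C$ or on all of $\hat C'$. Let $C_s$ be a cycle of the pair for which this happens.

Every edge $ab$ of $C_s$ is tight for $\Pi_s$. So for $s<t\le k$, equation \eqref{eq:edge} gives
\begin{equation}\label{eq:absorbed}
c(ab)\le\pi_s(a)+\pi_s(b)<\pi_t(a)+\pi_t(b)\le c(ab)+2Z_{\Pi_t}(a,b).
\end{equation}
Thus $a$ and $b$ lie in the same block of $\Pi_t$.

For $1\le t\le k$, let $G_t$ be the graph on $V$ with edge set $C_1\cup\dots\cup C_{t-1}$. We have shown that each component of $G_t$ lies inside a block of $\Pi_t$. For $t<k$, the cycle $C_t$ meets at least three blocks of $\Pi_t$, so $G_{t+1}$ has at least two components fewer than $G_t$. Therefore $G_k$ has at most $n-2(k-1)$ components. On the other hand, $x_k$ has at least two odd cycles, so $\Pi_k$ has at least six blocks and $G_k$ has at least six components. Hence $k\le n/2-2$, and the algorithm stops within $\max\{1,n/2-1\}\le n/2$ iterations.
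\end{proof}

\section{Contractions and half-integrality}\label{sec:half}

We use the classical fact that, for a loopless multigraph, every vertex of the fractional perfect matching polytope $\{x\ge0: x(\delta(v))=1\ \forall v\}$ is proper-half-integral \cite[Chapter 30]{Schrijver}.

Let $\Pi$ be as in Lemma~\ref{lem:half}, and let $\HH'=\{S\in\F:\Pi(S)>0\}$. Let $Q$ be the set of vectors $x\ge0$ that are supported on tight edges and have $x(\delta(T))=1$ for all $T\in\V\cup\HH'$. By complementary slackness, $Q$ contains every optimum of $P_\F$. All points of $Q$ have cost $\val(\Pi)$, so at most one of them is half-integral. Let $G'$ be the multigraph whose vertices are the blocks and whose edges are the tight edges between different blocks.

\begin{claim}\label{cl:outside}
$G'$ has exactly one fractional perfect matching $x'$, and $x'$ is proper-half-integral.
\end{claim}
\begin{proof}
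Every point of $Q$ restricts to a fractional perfect matching of $G'$, so one exists. Conversely, let $x'$ be a fractional perfect matching of $G'$. For $u\in V$, let $\alpha_u$ be the total value of its edges that end at $u$, and fix a critical matching $M_u$ in the block of $u$. Define the \emph{lift} $x$ of $x'$ by placing $\sum_{u\in B}\alpha_uM_u$ inside each block $B$. For $T\in\V\cup\HH'$ with $T\subseteq B$, equation \eqref{eq:parity} gives
\[
x(\delta(T))=\sum_{u\in T}\alpha_u+\sum_{u\in B\setminus T}\alpha_u=1.
\]
So $x\in Q$. Distinct vertices of the fractional perfect matching polytope of $G'$ lift to distinct half-integral points of $Q$. Hence this polytope has only one vertex.
\end{proof}

\begin{claim}\label{cl:inside}
The lift of $x'$ is the only point of $Q$.
\end{claim}
\begin{proof}
Let $S\in\HH'$, and take its children with respect to $\HH'$. Call a tight edge between two different children a \emph{link} of $S$. By \eqref{eq:parity}, the links in a critical matching $M_u$ of $S$ pair up all children except the one containing $u$. So the multigraph of children and links is factor-critical. In particular, it is connected and has an odd number of vertices.

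For a link $ab$, consider the vector $z=\frac12(M_a+M_b+\{ab\})$. It is half-integral and has $z(ab)=\frac12$. By \eqref{eq:parity}, $z(\delta(T))=1$ for all $T\subsetneq S$ in $\V\cup\HH'$. Its cost is therefore $\sum_{T\subsetneq S}\Pi(T)$, whichever link was chosen. By genericity, all links give the same $z$. Thus $z=\frac12$ on every link, and each child is incident with exactly two links. The links therefore form one odd cycle through all the children.

The incidence matrix of an odd cycle is nonsingular. So the values of a point of $Q$ on $\delta(S)$ determine its values on the links of $S$, and hence on $\delta(T)$ for each child $T$. Claim~\ref{cl:outside} determines the values between blocks, and we conclude by descending through $\HH'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:half}]
By Claim~\ref{cl:inside}, the lift $x$ of $x'$ is the unique optimum of $P_\F$. Inside a block $B$ it equals $\frac12(M_u+M_v)$, where $u$ and $v$ are the ends in $B$ of the edges of $\supp(x')$; possibly $u=v$. By \eqref{eq:inner}, $M_u$ and $M_v$ are cheapest perfect matchings of $B-u$ and $B-v$. The two halves of a cycle in $M_u\sd M_v$ would thus have equal cost, which genericity excludes. So $M_u\sd M_v$ is an even path from $u$ to $v$.

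It follows that each odd cycle of $x'$ lifts to an odd cycle of $x$, and that $x$ has no other fractional edges. Hence $x$ is proper-half-integral, and (i) and (ii) hold.

The sets $\hat C$ are disjoint unions of blocks, so $\HH$ is laminar. Given $u\in\hat C$, take the edges of the corresponding cycle of $x'$ that pair up all its blocks except the block of $u$. Complete them by critical matchings inside the blocks. The result is a critical matching of $\hat C$ for $u$. The members of $\HH'$ keep their critical matchings, so (iii) holds.
\end{proof}

\section{Structure of extremal dual solutions}

Throughout this section, $\Gamma$ is $\F$-critical and $\Pi$ is a $\Gamma$-extremal optimal solution of $D_\F$.

\subsection{Sets of positive dual value}\label{sec:extremal}

The following proof uses the dual modification of \cite{CVV}.

\begin{proof}[Proof of Lemma~\ref{lem:extremal}]
Let $S\in\F$ with $\Pi(S)>0$. Put $\xi(T)=\Gamma(T)-\Pi(T)$ for $T\subsetneq S$, and let
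\[
\Delta=\max_{u\in S}\ \sum_{T\subsetneq S:\ u\in T}\xi(T).
\]
Put $\xi(S)=-\Delta$, and $\xi=0$ on all other sets. For small $\eps>0$, the vector $\Pi+\eps\xi$ is feasible. Indeed, inside $S$ it is a convex combination of $\Pi$ and $\Gamma$, no edge of $\delta(S)$ loses slack, and the value of $S$ stays positive.

Let $u$ attain $\Delta$, and let $M_u$ be a critical matching of $S$ for $\Gamma$. Applying \eqref{eq:inner} to $M_u$ for both $\Gamma$ and $\Pi$ gives $\sum_{T\subsetneq S:\,u\notin T}\xi(T)\ge0$. The remaining entries of $\xi$ sum to zero. Hence $\Pi+\eps\xi$ is optimal.

The move decreases $h(\cdot,\Gamma)$ by at least
\[
\eps\Bigl(\sum_{T\subsetneq S}\frac{|\xi(T)|}{|T|}-\frac{|\Delta|}{|S|}\Bigr).
\]
Since $|\Delta|\le\sum_{T\subsetneq S}|\xi(T)|$, this is positive unless $\xi(T)=0$ for all $T\subsetneq S$. So extremality forces $\Pi$ and $\Gamma$ to be identical inside $S$. The critical matchings of $S$ for $\Gamma$ are then critical for $\Pi$.
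\end{proof}

\subsection{Monotonicity}\label{sec:monotone}

Call the maximal sets of $\V\cup\F$ inside which $\Pi$ and $\Gamma$ are identical \emph{cells}. The cells partition $V$, and each of them is $(\Pi,\F)$-factor-critical. By Lemma~\ref{lem:extremal}, every block of $\Pi$ lies inside a cell, so $\Pi$ vanishes on all sets that properly contain a cell. Thus, for a vertex $u$ in a cell $T$,
\begin{equation}\label{eq:g}
g(u):=\pi(u)-\gamma(u)=\Pi(T)-\Gamma(T)-\beta(T),\qquad\text{where }\beta(T):=\sum_{S\supsetneq T}\Gamma(S)\ge0.
\end{equation}
A cell $T$ is \emph{lowered} if $\Pi(T)<\Gamma(T)$, and \emph{raised} if $\Pi(T)>\Gamma(T)$. Two different cells are \emph{neighbors} if a $\Pi$-tight edge joins them.

\begin{claim}\label{cl:hall}
Every neighbor of a lowered cell is raised. Every nonempty family $\mathcal A$ of lowered cells has more than $|\mathcal A|$ neighbors.
\end{claim}
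\begin{proof}
Let $e$ be a $\Pi$-tight edge between different cells $T$ and $T'$. The difference $\Gamma-\Pi$ is zero on proper subsets of cells and nonnegative on proper supersets of cells. Hence
\[
0=s_\Pi(e)\ge s_\Pi(e)-s_\Gamma(e)\ge\bigl(\Gamma(T)-\Pi(T)\bigr)+\bigl(\Gamma(T')-\Pi(T')\bigr).
\]
This proves the first statement.

Suppose that $\mathcal A$ has at most $|\mathcal A|$ neighbors. Increase $\Pi$ by a small $\eps>0$ on the members of $\mathcal A$, and decrease it by $\eps$ on their neighbors. No tight edge loses slack, and each neighbor $T\in\F$ has $\Pi(T)>\Gamma(T)\ge0$. So the new solution is feasible, and its value is at least $\val(\Pi)$. Every coordinate that changed has moved towards $\Gamma$. This contradicts extremality.
\end{proof}

\begin{claim}\label{cl:low}
If a cell $T$ is a child of $S\in\F$, then some $v\in S$ has $g(v)<-\beta(T)$.
\end{claim}
\begin{proof}
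The solutions $\Pi$ and $\Gamma$ are not identical inside $S$. Let $S'\subseteq S$ be a minimal member of $\F$ with this property. The children of $S'$ are cells, and one of them is raised or lowered.

Suppose that a child $T_1$ is raised. Take a critical matching of $S'$ for $\Gamma$ that exposes a vertex outside $T_1$. It contains a $\Gamma$-tight edge from $T_1$ to another child. Since $\Pi$ satisfies the constraint of this edge, the other child is lowered.

So in any case $S'$ has a lowered child $T_2$. Every set properly containing $T$ contains $S$, and hence properly contains $T_2$. For $v\in T_2$, equation \eqref{eq:g} now gives $g(v)<-\beta(T_2)\le-\beta(T)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:monotone}]
Fix $r\in V$, and let $R$ be its cell. By Claim~\ref{cl:hall} and Hall's theorem, the lowered cells other than $R$ can be matched by $\Pi$-tight edges to distinct raised cells other than $R$. Lemma~\ref{lem:glue} then gives a matching of $\Pi$-excess zero that exposes $r$, and whose other exposed vertices all lie in cells that are not lowered. By Corollary~\ref{cor:attain}(i) and \eqref{eq:g}, there is a vertex $u$, in a cell $T$, such that
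\begin{equation}\label{eq:u}
\Psi_r(\Pi)=f(u,r)+\pi(u)\qquad\text{and}\qquad g(u)\ge-\beta(T).
\end{equation}
It therefore suffices to prove
\begin{equation}\label{eq:goal}
f(u,r)+\gamma(u)\ge\Psi_r(\Gamma)+\beta(T).
\end{equation}
This is clear if $\beta(T)=0$. Otherwise $T$ is a child of some $S\in\F$. Let $v\in S$ be given by Claim~\ref{cl:low}. Then $g(v)<g(u)$, so $v\ne u$. Since $u,v\in S$, we have $Z_\Gamma(u,v)\ge\beta(T)$.

Apply Lemma~\ref{lem:glue} to $\Gamma$, with the maximal members of $\V\cup\F$ as parts and with $K=\emptyset$. This shows that any prescribed vertex is exposed by a matching of $\Gamma$-excess zero. In particular, Corollary~\ref{cor:attain}(ii) applies to $\Gamma$ and $r$. As $u$ and $v$ lie in the same part, we also obtain a matching $M$ of $\Gamma$-excess zero that exposes $v$ and covers $u$.

Let $N$ be a cheapest matching with $X(N)=\{u,r\}$. Exchange $N$ and $M$ at $u$, obtaining $a$, $N'$ and $M'$.

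Suppose that $a=v$. Then $v\notin X(N)$ and $X(N')=\{v,r\}$. From $\ex_\Gamma(N')\le\ex_\Gamma(N)$ we get $f(v,r)+\gamma(v)\le f(u,r)+\gamma(u)$. Adding $g(v)<g(u)$ gives $f(v,r)+\pi(v)<f(u,r)+\pi(u)$, contrary to \eqref{eq:u}.

So $a\neq v$, and $M'$ exposes both $u$ and $v$. By \eqref{eq:excess},
\[
\ex_\Gamma(M')\ge Z_\Gamma(u,v)\ge\beta(T).
\]
The matching $N'$ either exposes exactly $a$ and $r$, or is perfect. By the definition of $\Psi_r$ in the first case and by Corollary~\ref{cor:attain}(ii) in the second,
\[
\ex_\Gamma(N')\ge\Psi_r(\Gamma)+\gamma(r)-\val(\Gamma).
\]
These two excesses add up to $\ex_\Gamma(N)=f(u,r)+\gamma(u)+\gamma(r)-\val(\Gamma)$. This proves \eqref{eq:goal}.
\end{proof}

\section{Convergence}\label{sec:convergence}

\subsection{The leading pair of cycles}

We use strict complementarity \cite{GT}. If $\min\{w^\top x: Ax=b,\ x\ge0\}$ has an optimum, then there are primal and dual optima such that the dual constraint of a variable holds with equality exactly when that variable is positive.

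\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Call $X\subseteq V$ a \emph{transversal} if it consists of one vertex from each member of $\HH''$. By Lemmas~\ref{lem:half} and~\ref{lem:glue}, for every transversal $X$ there is a matching $M_X$ of excess zero that exposes exactly $X$.

\medskip\noindent\emph{Step 1: the minimum in $\Phi(\Pi)$ is attained by two vertices of any transversal $X$.}
Let $u,r$ attain it, and let $N$ be a cheapest matching with $X(N)=\{u,r\}$. If $r\notin X$, exchange $N$ and $M_X$ at $r$. One possibility is that $N'$ exposes $u$ and a vertex $a\in X$; then $u,a$ attain the minimum. The other is that $N'$ is perfect and costs at most $\Phi(\Pi)$; then every vertex of $X$ belongs to a minimizing pair, by Corollary~\ref{cor:attain}(ii). So we may assume $r\in X$. By Corollary~\ref{cor:attain}(i), we may also assume $u\in X$.

\medskip\noindent\emph{Step 2: we may assume that no tight edge leaves a member of $\HH''$.}
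Apply strict complementarity to the fractional perfect matching LP of $G'$ with the zero objective. By Claim~\ref{cl:outside}, this gives a function $\theta$ on the blocks such that $\theta(T)+\theta(T')\le0$ for each edge $TT'$ of $G'$, with equality exactly on $\supp(x')$. The equalities force $\theta=0$ on the odd cycles of $x'$.

For small $\eps>0$, the solution $\Pi'=\Pi+\eps\theta$ is feasible and is positive on the same members of $\F$ as $\Pi$. It has the same tight edges inside blocks, and its tight edges between blocks are those of $\supp(x')$. So $\Pi'$ is optimal by complementary slackness, is positively-critical, and defines the same family $\HH''$. Its potential equals $\pi$ on the members of $\HH''$. Step 1, applied to both solutions, gives $\Phi(\Pi')=\Phi(\Pi)$. We may therefore replace $\Pi$ by $\Pi'$.

\medskip\noindent\emph{Step 3: proof of (i) and (ii).}
By Step 1, the minimum in $\Phi(\Pi)$ is attained by some $u\in\hat C$ and $r\in\hat C'$ with $C\ne C'$. Let $N$ be a cheapest matching with $X(N)=\{u,r\}$. We show that no edge of $N$ leaves $\hat C$.

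Let $v\in\hat C-u$, take a transversal $X\ni v$, and exchange $N$ and $M_X$ at $u$. The matching $N'$ exposes two vertices or none. So $\ex_\Pi(N')\ge\ex_\Pi(N)$, by the choice of $N$ and Corollary~\ref{cor:attain}(ii). Hence $M'$ has excess zero and consists of tight edges. By Step 2, it exposes an odd number of vertices of $\hat C$. Since $X(M')=X\sd\{u,a\}$, this forces $a\in\hat C$. As $a\in X\cup\{r\}$, we get $a=v$. The edge of $N$ at $v$ is thus the last edge of the exchanged path. It belongs to $M'$, so it is tight and lies inside $\hat C$.

The same holds for $\hat C'$. So $N$ contains a perfect matching $N_0$ of $V\setminus(\hat C\cup\hat C')$. Put
\[
\kappa=c(N_0)+\sum_{T\subsetneq\hat C}\Pi(T)+\sum_{T\subsetneq\hat C'}\Pi(T).
\]
Every set of nonzero dual value that meets $\hat C$ is a proper subset of it, and likewise for $\hat C'$. So \eqref{eq:inner}, applied to the family $\HH$, gives $\Phi(\Pi)=c(N)+\pi(u)+\pi(r)\ge\kappa$. For any $v\in\hat C$ and $w\in\hat C'$, adding the critical matchings $M_v$ and $M_w$ to $N_0$ shows that $f(v,w)+\pi(v)+\pi(w)\le\kappa$. Hence $\kappa=\Phi(\Pi)$, and (i) follows.

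Let $z$ equal $x$ inside $\hat C$ and $\hat C'$, and $N_0$ elsewhere. By complementary slackness and $x(\delta(\hat C))=x(\delta(\hat C'))=0$, its cost is $\kappa$. This proves (ii).

\medskip\noindent\emph{Step 4: $\Phi(\Pi)$ is determined by $x$.}
Let $z\in\{0,\frac12,1\}^E$ be any vector that satisfies the degree constraints and whose fractional edges form exactly two of the odd cycles of $x$. On these cycles choose edges $ab$ and $a'b'$, one on each, that join different blocks. By \eqref{eq:edge}, $c(ab)=\pi(a)+\pi(b)$ and $c(a'b')=\pi(a')+\pi(b')$. The vector $2z$ is the sum of these two edges, a matching exposing exactly $a,a'$, and a matching exposing exactly $b,b'$. Hence $c(z)\ge\Phi(\Pi)$. By Step 3, $\Phi(\Pi)$ is the least cost of such a vector, and this depends only on $x$.
\end{proof}

\subsection{Strict progress}

\begin{proof}[Proof of Lemma~\ref{lem:progress}]
By Lemma~\ref{lem:half}, $\Gamma$ is $\HH$-critical. By Lemma~\ref{lem:extremal} and the last part of Lemma~\ref{lem:pair}, we may assume that $\Pi$ is $\Gamma$-extremal. Let $\ell$ be the vector given by Lemma~\ref{lem:floor} for $\Gamma$. Lemma~\ref{lem:monotone} gives $\pi\ge\ell$, and hence $\Phi(\Pi)\ge\Phi(\Gamma)$.

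Let $C,C'$ be a leading pair for $\Gamma$. Since $\ell\le\gamma$, Lemmas~\ref{lem:floor}(i) and~\ref{lem:pair}(i) force $\ell=\gamma$ on $\hat C$. Therefore $\pi\ge\gamma$ on $\hat C$.

Let $y$ be the optimum of $P_\HH$. We claim that $y(\delta(T))=1$ for every block $T\subseteq\hat C$ of $\Gamma$. This is clear for singletons. Otherwise $\Gamma(T)>0$, and a critical matching of $T$ contains a $\Gamma$-tight edge $ab$ between two of its children. The only members of $\HH$ that contain both $a$ and $b$ are $T$ and $\hat C$. As $\Gamma(\hat C)=0$, equation \eqref{eq:edge} gives
\[
0<2\Gamma(T)=\gamma(a)+\gamma(b)-c(ab)\le\pi(a)+\pi(b)-c(ab)\le2\Pi(T)+2\Pi(\hat C).
\]
If $\Pi(\hat C)=0$, this shows that $\Pi(T)>0$. If $\Pi(\hat C)>0$, then $\Pi(T)=\Gamma(T)>0$ by Lemma~\ref{lem:extremal}. Complementary slackness proves the claim.

Now suppose that $\Phi(\Pi)=\Phi(\Gamma)$. The vectors given by Lemma~\ref{lem:pair}(ii) for $\Gamma$ and for $\Pi$ have equal cost, so they coincide by genericity. Thus $y=\frac12$ on the edges of $C$. For each block $T\subseteq\hat C$ of $\Gamma$, the two edges of $C$ in $\delta(T)$ then account for all of $y(\delta(T))$. Hence $y(\delta(\hat C))=0$, which is impossible because $\hat C\in\HH$.
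\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Arbitrary positively-critical duals}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:arbitrary}]
By Lemmas~\ref{lem:half} and~\ref{lem:extremal}, a positively-critical dual optimum exists in each iteration, and properties (i) and (ii) hold whichever one is chosen. Suppose that $x_1,\dots,x_k$ are fractional, and let $C_s,C'_s$ be a leading pair for $\Pi_s$.

For $s<t\le k$, Lemma~\ref{lem:progress} gives $\Phi(\Pi_t)>\Phi(\Pi_s)$. Hence $\pi_t(u)+\pi_t(r)>\pi_s(u)+\pi_s(r)$ for all $u\in V(C_s)$ and $r\in V(C'_s)$. So $\pi_t>\pi_s$ on all vertices of one of the two cycles. As in \eqref{eq:absorbed}, that cycle lies inside a block of $\Pi_t$. Which cycle it is may now depend on $t$.

Choose edges $ab\in C_s$ and $a'b'\in C'_s$ that join different blocks of $\Pi_s$, and define the polynomial
\[
q_s(\xi)=(\xi_a-\xi_b)(\xi_{a'}-\xi_{b'}),\qquad\xi\in\R^V.
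\]
Let $\xi^t$ be constant on each block of $\Pi_t$, with different values on different blocks. In addition, let $\xi^{k+1}$ be the all-ones vector, and let $q_{k+1}$ be any product of two distinct variables. Then $q_s(\xi^s)\ne0$, and $q_s(\xi^t)=0$ for $s<t\le k+1$. So $q_1,\dots,q_{k+1}$ are linearly independent. They lie in the span of the monomials $\xi_u\xi_v$ with $u\ne v$. Therefore $k+1\le\binom n2$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Arbitrary violated inequalities}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take two vertices $p,q$ joined by an edge. For $i=1,\dots,2k$, add a vertex $t_i$, a triangle $a_ib_id_i$, and the edges $pt_i$, $qt_i$ and $t_ia_i$. Give the edges $pt_i$ and $qt_i$ \emph{level} $\lceil i/2\rceil$, and give $pq$ level $k+1$. An edge of level $j$ costs $K^j$, where $K=3\cdot m!$. All other edges cost zero. A perfect matching must use each edge $t_ia_i$, because no other edge leaves the $i$th triangle. So the graph has exactly one perfect matching, and it contains $pq$.

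Let $x_j$ be the $j$th optimum. We show by induction, for $j=1,\dots,k$, that $x_j$ vanishes on all edges of level greater than $j$. In particular $x_j(pq)=0$, so $x_j$ is fractional.

Let $I=\{2j-1,2j\}$. Define $z$ to be $\frac12$ on the $4$-cycle $p\,t_{2j-1}\,q\,t_{2j}$ and on the two triangles with index in $I$. Let it be $1$ on $t_ia_i$ and $b_id_i$ for $i\notin I$, and zero elsewhere. Then $z$ satisfies the degree constraints. It costs less than $3K^j$, with or without the perturbation.

Let $S$ be an odd set with $z(\delta(S))<1$. Then $S$ is a union of components of $\supp(z)$. It contains exactly one of the two triangles with index in $I$, and both or neither of $t_{2j-1},t_{2j}$. So $t_ia_i\in\delta(S)$ for some $i\in I$. By induction, all earlier optima have value $1$ on this edge. None of them violates the inequality of $S$, so this inequality is not imposed. Hence $z$ is feasible for the $j$th LP.

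This LP has $m$ variables, and its constraints have $0/1$ coefficients and right-hand sides. By Cramer's rule, every nonzero coordinate of a vertex is at least $1/m!$. A vertex that uses an edge of level greater than $j$ thus costs at least $K^{j+1}/m!=3K^j$, and is not optimal. Since $x_j$ is a convex combination of optimal vertices, the induction is complete.
\end{proof}

\subsection{Non-extremal duals}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:arbitrary}]
Let $k$ be even. Let $B$ be the complete bipartite graph $K_{k,k}$ with a path $v_0v_1v_2$ attached, where $v_0$ and $v_1$ are new vertices. Then $B$ is bipartite and has a perfect matching. An Euler tour of $K_{k,k}$ extends the path to a trail $v_0v_1\dots v_L$ through all $L=k^2+2$ edges. Give the edge $e_t=v_{t-1}v_t$ cost $4t-K$, where $K$ is sufficiently large.

For each vertex $v$ of $B$, add a vertex $\bar v$ and an edge $v\bar v$ of cost zero. Attach several triangles $\bar vpq$ at $\bar v$, each with two new vertices $p,q$. A triangle of \emph{price} $\theta$ has $c(\bar vp)=c(\bar vq)=\theta$ and $c(pq)=0$. The prices are $0,1,2$ for $v_0$, they are $-1,0,1,2$ for $v_1$, and they are $1,2$ for every other $v$. The resulting graph has a perfect matching and $n=12k+18$ vertices.

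Multiplying the costs by a large integer makes the perturbation arbitrarily small in comparison. After rescaling, we may thus work with generic costs arbitrarily close to those above. The price of a triangle then means $\frac12(c(\bar vp)+c(\bar vq)-c(pq))$.

Let $S_i(v)$ be the vertex set of the $i$ cheapest triangles at $\bar v$. Its blossom inequality forces $x=0$ on the edges from $\bar v$ into these triangles; we say that they are \emph{closed}. When only such inequalities are imposed, $P_\F$ reduces to a matching problem in the bipartite graph $B$. For each matched vertex $v$, the solution puts $\frac12$ on the cheapest open triangle at $\bar v$. As $K$ is large, the optimum uses a maximum matching among the vertices that have an open triangle.

The first two optima therefore use perfect matchings of $B$. The first iteration adds all sets $S_1(v)$. In the second iteration each $S_1(v)$ has positive dual value, since deleting its inequality would lower the optimal cost. So these sets are kept, and all sets $S_2(v)$ are added.

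Say that the algorithm is in \emph{state $t$} if $\F$ consists of all sets $S_i(v)$, except the largest one for $v_{t-1}$ and the two largest for $v_t$. The third iteration starts in state $1$. In state $t$ the optimum $x$ is fractional. It uses $e_t$, the last triangle at $\bar v_{t-1}$ and the second last triangle at $\bar v_t$. We show that for $t<L$, some positively-critical dual optimum leads to state $t+1$. This gives more than $k^2=\Omega(n^2)$ iterations.

We first choose the potentials of the vertices $v$ and $\bar v$.
\begin{itemize}
\item Let $\pi(\bar v_{t-1})\approx2$ and $\pi(\bar v_t)\approx1$ be the prices of the two triangles in use. Let $\pi(\bar v_{t+1})=0$, and let $\pi(\bar v)=K$ for all other $v$.
\item Let $\pi(v_{t-1})=-3$ and $\pi(v_t)=c(e_t)+3$. Let $\pi(v)=c(v\bar v)-\pi(\bar v)$ for all other $v$.
\end{itemize}
The edge $e_t$ is tight, and $e_{t+1}$ has slack close to $1$. Every other edge of $B$ has an end of potential close to $-K$, and so has positive slack. The edges $v\bar v$ in $\supp(x)$ are tight, and the other two have positive slack.

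Now fix $v$, with prices $\theta_1<\dots<\theta_j$. Put $\theta_{j+1}=\infty$ and $\lambda=\pi(\bar v)$. Set $\Pi(v)=\pi(v)$ and
\[
\Pi(\bar v)=\min\{\lambda,\theta_1\},\qquad \Pi(S_i(v))=\min\{\lambda,\theta_{i+1}\}-\min\{\lambda,\theta_i\}.
\]
For the $i$th triangle $\bar vpq$, set $\Pi(p)=c(\bar vp)-\theta_i$ and $\Pi(q)=c(\bar vq)-\theta_i$. Then $pq$ is tight. The edges $\bar vp$ and $\bar vq$ have nonnegative slack, and are tight when $\lambda\ge\theta_i$. The set $S_i(v)$ has positive value exactly when $\lambda>\theta_i$, and it is then factor-critical.

Thus the odd sets $S_i(v)$ of positive value are all members of $\F$ except the two sets of $v_{t+1}$. All edges of $\supp(x)$ are tight, and $x(\delta(S))=1$ for every $S\in\F$. So $\Pi$ is a positively-critical optimum. The algorithm drops the two sets of $v_{t+1}$, adds one set for each of $v_{t-1}$ and $v_t$, and reaches state $t+1$.
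\end{proof}

\section{Open Questions}

Theorems~\ref{thm:main} and~\ref{thm:lower} place the optimal worst-case number of iterations between $n/8$ and $n/2$. What is the right constant? Our lower bound uses very large costs, and a sublinear number of iterations might be possible when the costs are small.

The question from \cite{CVV} about the method that adds one Padberg--Rao cut at a time is not settled by our results. Our analysis needs a laminar family with a critical dual solution, and that method need not produce one.

Finally, Lemma~\ref{lem:monotone} rests on Hall's theorem and on an exchange property that also holds for more general degree-constrained subgraphs \cite{Murota}. It would be interesting to know whether it leads to an $O(n)$ iteration bound for $b$-matchings that is independent of $b$.

\end{document}
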